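\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mdframed,xcolor,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{im}}
\newmdenv[backgroundcolor=blue!5]{overview}

\begin{document}
\title[Reconstructing bihamiltonian structures]{Reconstructing bihamiltonian structures from their Dirac reductions}
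\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac reduction does not preserve the compatibility of Poisson structures. A Poisson pencil induces on a transverse submanifold a family of Dirac structures which is rational, and no longer linear, in the parameter. We prove that every family of Dirac structures over the projective line without common kernel arises in this way, and that it determines the pencil around the submanifold up to a unique isomorphism. This holds globally, in the holomorphic and real-analytic categories.

The proof rests on a reconstruction theorem, which extends the Gelfand--Zakharevich correspondence between holomorphic pencils and webs to arbitrary singular points. As applications, we identify the singularities of nondegenerate pencils with smoothings of Poisson germs, show that every one-parameter deformation of a Poisson germ is stably a pencil, and find the exact obstruction to Conn's linearization theorem for pencils.
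\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Magri's principle \cite{Magri} is that a system which is Hamiltonian in two compatible ways comes with a supply of commuting integrals. The geometric object behind it is a \emph{bihamiltonian structure}, or \emph{pencil}: a family of Poisson structures
\begin{align*}
 &\pi_\lambda=\lambda_0\pi_0+\lambda_1\pi_1, & \lambda=[\lambda_0:\lambda_1]\in\PP:=\C P^1,
\end{align*}
on a manifold $M$. Many of the pencils met in practice are obtained by reducing simpler ones.

Reduction is best expressed in Dirac geometry \cite{Courant}, where a Poisson structure can be pulled back to a submanifold. There the compatibility of Poisson structures becomes the \emph{concurrence} of \cite{FMT}. Aguero, Arsie, Frejlich and Mencattini \cite{AAFM} proved that concurrence survives a reduction for which the two structures have a common \emph{witness}. They also showed that, without one, it may be lost already on a hypersurface.

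We study two questions. The first is what reduction does to a pencil when there is no witness. Call $i:X\to M$ \emph{transverse to the pencil} if $i_*TX+\im\pi_\lambda=TM$ for all $\lambda\in\PP$. The pullbacks $L_\lambda=i^!\Gr(\pi_\lambda)$ then form a holomorphic family of Dirac structures over $\PP$, which we call a \emph{Dirac curve} (Definition \ref{def:fibration}). Which curves arise, and what do they remember of $M$?

\begin{theorem*}[Embedding]
Let $L$ be a Dirac curve on a complex manifold $X$, and suppose that no nonzero tangent vector lies in all the $L_\lambda$. Then $X$ embeds in a bihamiltonian manifold $M$, transversely to the pencil, so that
\begin{align*}
 & L_\lambda=i^!\Gr(\pi_\lambda), & \lambda\in\PP.
\end{align*}
The germ of $M$ along $X$ is unique up to a unique isomorphism. The same holds in the real-analytic category.
\end{theorem*}

So a reduced pencil can be as far from linear as one likes, and yet nothing is lost. Where $L_\lambda$ is Poisson it is a Dirac bracket, that is, a Schur complement of $\pi_\lambda$. The theorem is thus a nonlinear counterpart, subject to the Jacobi identity, of Kalman's theorem on minimal realizations of rational matrices \cite{Kalman}.

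The second question is the local classification of pencils. Gelfand and Zakharevich \cite{GZ91,GZ93} showed that a generic analytic pencil in odd dimension is determined by its \emph{web}, the family of leaf spaces of the $\pi_\lambda$. Turiel extended this to all Kronecker pencils \cite{TurielWebs}, classified nondegenerate pencils at generic points \cite{Turiel94}, and proved a product theorem for the mixed case \cite{TurielProduct}. These results exclude singular points, whose description is a problem already for nondegenerate pencils \cite[Problem 5.17]{BMMT}, \cite{BKM}.

At a singular point the leaf spaces are not manifolds. We replace them by the local Morita class of the whole family $(\pi_\lambda)$, and prove that this is a complete invariant at \emph{every} point. We also determine its range.

\begin{theorem*}[Reconstruction]
Isomorphism classes of germs of holomorphic pencils correspond bijectively to Morita classes of positive Dirac fibrations over $\PP$.
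\end{theorem*}

Here a Dirac fibration is a family of germs of Dirac manifolds, and positivity is a condition on one coherent sheaf on $\PP$. The invariant can be made concrete when some member of the pencil has maximal rank at the point. We call such germs \emph{tame}. The rank then drops at finitely many values $\mu$, and near each of them the transverse Poisson structures of the $\pi_\lambda$ form a one-parameter family $S_\mu$.

\begin{theorem*}[Localization]
A tame germ is determined by its web away from the values $\mu$, the families $S_\mu$, and the identification of their leaf spaces with the web. All such data occur, subject only to the nonnegativity of a vector bundle on $\PP$.
\end{theorem*}

We give three applications. Germs of nondegenerate pencils with one eigenvalue at the base point are the same thing as pointed smoothings of Poisson germs (Corollary \ref{cor:nondegenerate}). Every one-parameter deformation of a Poisson germ becomes a pencil after adding a symplectic factor and changing coordinates (Corollary \ref{cor:universal}); in particular, the families $S_\mu$ cannot be traded for anything simpler. Finally, we decide when a pencil with semisimple isotropy is an argument shift pencil (Theorem \ref{thm:conn}).

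The mechanism throughout is that the cotangent Lie algebroid of a pencil is $T^*M\otimes\OO(-1)$, and $\OO(-1)$ has no cohomology. The method is holomorphic, and the three theorems above make no claim about the $C^\infty$ category.

\section{Preliminaries}

All objects are holomorphic unless otherwise stated.

\subsection{Dirac structures}

A Dirac structure on $M$ is a Lagrangian subbundle $L\subset TM\oplus T^*M$ whose sections are closed under the Dorfman bracket. We write $\Gr(\pi)$, $\Gr(\omega)$ and $\Gr(F)=F\oplus F^\circ$ for the graphs of a Poisson structure, a closed two-form and a foliation. Gauge transformations and pullbacks are given by
\begin{align*}
 \RR_\omega(L)&=\{u+\xi+\iota_u\omega \mid u+\xi\in L\}, & f^!(L)&=\{u+f^*\xi \mid f_*u+\xi\in L\}.
\end{align*}
They satisfy $(fg)^!=g^!f^!$ and $f^!\RR_\omega=\RR_{f^*\omega}f^!$ pointwise. A map $f$ is {\bf transverse} to $L$ if $\im f_*+\pr_T(L)=TM$, and then $f^!(L)$ is Dirac.

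We use Libermann's theorem in the following form \cite{FM,AAFM}. If $p$ is a surjective submersion with connected fibres, a Dirac structure containing $\ker p_*$ is the pullback of a unique Dirac structure on the base.

\subsection{Fibrations over the projective line}

A {\bf fibration} over an open set $U\subset\PP$ is a germ of a submersion $Z\to U$ along a section $\ell$. Maps of fibrations cover the identity of $U$ and preserve the sections, and we shrink representatives without comment. Dimensions, tangent bundles and forms are taken along the fibres, and $N_Z:=\ell^*TZ$. \emph{Forms take values in $\OO(-1)$, and bivectors in $\OO(1)$.} A germ of a manifold $(X,x)$ gives the fibration $X_\PP:=X\times\PP$, with section $\{x\}\times\PP$.

\begin{definition}\label{def:fibration}
A {\bf Dirac fibration} is a fibration $Z$ with a subbundle
\[ L\subset\TT Z:=TZ\oplus T^*Z(-1) \]
which is Dirac on each fibre. It is {\bf Poisson} if $L$ is the graph of a bivector. A Dirac fibration over $\PP$ is {\bf positive} if the coherent sheaf
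\[ \CC(Z):=\operatorname{coker}\big(\pr_T:\ell^*L\to N_Z\big) \]
is generated by global sections. A {\bf Dirac curve} on a manifold $X$ is a fibrewise Dirac subbundle of $\TT(X\times\PP)$.
\end{definition}

Rescaling covectors preserves Dirac structures, so the twist is harmless. The germ of a Dirac curve at any point is positive, because $N_Z$ is then trivial. Since sections of $\OO(1)$ are linear forms, the Dirac curves which are Poisson are exactly the pencils.

We need three facts from complex geometry.
\begin{enumerate}[F1)]
 \item A vector bundle on $\PP$ is {\bf acyclic}, that is, $H^0=H^1=0$, exactly when it is a sum of copies of $\OO(-1)$.
 \item If $Z$ is a fibration over $\PP$ with $H^1(N_Z)=0$, the sections near $\ell$ form a manifold with tangent space $H^0(N_Z)$ at $\ell$ \cite{Kodaira}.
 \item If $U\neq\PP$ is connected, vector bundles on $U$ are trivial and their subbundles have complements. The section of a fibration over $U$ has a basis of Stein neighborhoods \cite{Siu}. Hence sections of vector bundles extend from $\ell$ to the germ, and every frame of $N_Z^*$ comes from fibre coordinates vanishing on $\ell$.
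\end{enumerate}

\begin{lemma}\label{lem:acyclic}
A germ of a Dirac curve $L$ on $(M,x)$ is a pencil if and only if $\ell^*L$ is acyclic.
\end{lemma}
\begin{proof}
The graph of a pencil is isomorphic to $T^*M(-1)$. Conversely, let $A=\ell^*L$ be acyclic. As $A$ is Lagrangian, there is an exact sequence
\[ 0\to A\to (T_xM\otimes\OO)\oplus T^*_xM(-1)\to A^*(-1)\to0 . \]
Hence $T_xM\to H^0(A^*(-1))$ is an isomorphism. By F1), $A^*(-1)$ is trivial, so $T_xM\otimes\OO\to A^*(-1)$ is an isomorphism of bundles. Thus $L\cap TM=0$ along $\ell$, and therefore near $\ell$.
\end{proof}

\subsection{Dual pairs}

The following is a fibrewise version of the dual pairs of \cite{FM}.

\begin{definition}
A {\bf dual pair} between Dirac fibrations is a diagram of submersions
\[ (Z,L)\stackrel{p}{\longleftarrow}(Q,\omega)\stackrel{q}{\longrightarrow}(Z',L'), \]
where $\omega$ is a closed two-form and, for $V=\ker p_*$ and $W=\ker q_*$,
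\begin{enumerate}[D1)]
 \item $p^!(L)=\RR_\omega\, q^!(L')$;
 \item $\omega(V,W)=0$;
 \item $V\cap W\cap\ker\omega=0$ and $\dim Q=\dim Z+\dim Z'$.
\end{enumerate}
If a dual pair exists, $Z$ and $Z'$ are {\bf Morita equivalent}.
\end{definition}

For $w\in W$ and $v\in V$, condition D2) lets us write $\iota_w\omega=p^*\eta$ and $\iota_v\omega=q^*\xi$. By D1) we obtain maps
\begin{align}\label{eq:VW}
 W&\to p^*L,\quad w\mapsto p_*w+\eta, & V&\to q^*L',\quad v\mapsto q_*v-\xi,
\end{align}
and by D3) they are isomorphisms. In particular,
\begin{align}\label{eq:leaves}
 p_*^{-1}(\pr_TL)=V+W=q_*^{-1}(\pr_TL'),
\end{align}
and $\CC(Z)\simeq N_Q/(V+W)\simeq\CC(Z')$. So positivity is a Morita invariant. If $Z$ and $Z'$ are Poisson, \eqref{eq:VW} shows that $\omega$ is symplectic, $p$ is Poisson, $q$ is anti-Poisson and $W=V^\omega$.

We use one result of Lie theory \cite{BCWZ,CMS1,CMS2}. A Dirac structure $(Z,L)$ integrates to a local Lie groupoid $G\rightrightarrows Z$ with a closed two-form $\omega_G$, such that $Z\stackrel{t}{\leftarrow}G\stackrel{s}{\to}Z$ is a dual pair and
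\begin{align}\label{eq:mult}
 (gh)^*\omega_G=g^*\omega_G+h^*\omega_G
\end{align}
on composable pairs. The germ of $(G,\omega_G)$ along the units is unique up to a unique isomorphism inducing the identity on $L$. The construction in \cite{CMS1,CMS2} uses only a spray, flows and integrals. Holomorphic sprays exist locally, so the result is locally holomorphic, also in parameters, and the local pieces glue by uniqueness. Thus every Dirac fibration has such a groupoid, whose section consists of the units along $\ell$.

\begin{lemma}\label{lem:morita}
Morita equivalence is an equivalence relation. If $f:Z'\to Z$ is transverse to $L$, then
\begin{align*}
 & Q_f=\{(h,z')\in G\times Z' \mid s(h)=f(z')\}, & p&=t(h), & q&=z', & \omega&=h^*\omega_G
\end{align*}
is a dual pair between $(Z,L)$ and $(Z',f^!L)$.
\end{lemma}
\begin{proof}
Transversality makes $p:Q_f\to Z$ a submersion. Conditions D1) and D2) pull back from $G$, and D3) holds because $W=\ker s_*$ maps isomorphically onto $p^*L$.

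Reflexivity is the case $f=\mathrm{id}$, and symmetry comes from reversing the sign of $\omega$. For transitivity, let $Z'\stackrel{p'}{\leftarrow}(Q',\omega')\stackrel{q'}{\to}Z''$ be a second dual pair. The form $\omega+\omega'$ on $Q\times_{Z'}Q'$ satisfies D1). The two vertical bundles consist of the vectors $(v,u')$ with $v\in V$, and $(u,w')$ with $w'\in W'$. If $\iota_v\omega=q^*\xi$ and $\iota_{w'}\omega'=p'^*\eta$, then
\[ \omega(v,u)+\omega'(u',w')=\xi(p'_*w')-\eta(q_*v)=-\langle q_*v-\xi,\,p'_*w'+\eta\rangle=0, \]
since $L'$ is isotropic. So D2) holds. The first map in \eqref{eq:VW} is therefore defined, and it is onto already on $W\times0$. Its kernel is the intersection of the two vertical bundles with $\ker(\omega+\omega')$, which is thus an involutive subbundle of rank $\dim Z'$. The quotient by this foliation is a dual pair.
\end{proof}

\section{Reconstruction}

\begin{overview}
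We show that each Morita class of positive Dirac fibrations contains exactly one pencil.
\end{overview}

\begin{proposition}[Rigidity]\label{pro:rigid}
Let $M_\PP\stackrel{p}{\leftarrow}Q\stackrel{q}{\to}X_\PP$ be a dual pair between a pencil $\pi$ and a Dirac curve $L$. Then $q$ has a unique section $\sigma:X_\PP\to Q$. Moreover $p\sigma=i\times\mathrm{id}$, where $i:X\to M$ is transverse to the pencil and $L=i^!\Gr(\pi)$. If $L$ is a pencil too, $i$ is an isomorphism.
\end{proposition}
\begin{proof}
By \eqref{eq:VW}, $\ell^*W$ is acyclic. So $H^1(N_Q)=0$ and $q_*:H^0(N_Q)\to T_xX$ is an isomorphism. A section of $Q$ near $\ell$ projects to constant maps $\PP\to X$ and $\PP\to M$. By F2), the first projection identifies the manifold of these sections with $X$. This defines $\sigma$ and $i$.

At each point of $X$, the form $\sigma^*\omega$ is a global section of a sum of copies of $\OO(-1)$, so it vanishes. Applying $\sigma^!$ to D1) gives $i^!\Gr(\pi)=L$. Applying $p_*$ to $TQ=\im\sigma_*\oplus W$ gives transversality. If $L$ is a pencil, the second projection identifies the manifold of sections with $M$ as well, so $i$ is invertible.
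\end{proof}

\begin{theorem}[Reconstruction]\label{thm:reconstruction}
Every positive Dirac fibration $(Z,L)$ over $\PP$ is Morita equivalent to a germ of a pencil $(M,x)$, unique up to isomorphism. If $\CC(Z)=\bigoplus_j\OO(k_j)\oplus\mathscr{T}$, with $\mathscr{T}$ torsion, then
\begin{align}\label{eq:dim}
 \dim M=\deg N_Z-\deg\ell^*L=\sum_j(2k_j+1)+\operatorname{length}\mathscr{T}.
\end{align}
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:morita} and Proposition \ref{pro:rigid}. For existence, write $N=N_Z$, $A=\ell^*L$ and $\rho=\pr_T:A\to N$. A point of $M$ will be a pair of sections of $Z$ over two discs, joined on the overlap by arrows of $G$.

\smallskip\noindent\emph{Step 1. The map $\rho$ is injective on $H^0$ and surjective on $H^1$.} Since $A$ is Lagrangian, the sheaf $\ker\rho$ is the annihilator of $\im\rho$ in $N^*(-1)$, that is, $\bigoplus_j\OO(-k_j-1)$. Positivity means that all $k_j\geq0$. So $H^0(\ker\rho)=0$ and $H^1(\CC(Z))=0$. The claim follows, as $H^1$ is right exact on a curve.

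\smallskip\noindent\emph{Step 2. The manifold $M$.} Cover $\PP$ by discs $U_\pm$ meeting in an annulus $U_0$. Put $\Theta=H^1(A)$, and represent $\theta\in\Theta$ by a cocycle $\alpha_\theta\in\Gamma(U_0,A)$ depending linearly on $\theta$. Identify $A$ with the normal bundle of the units of $G$ along $\ell$, so that $t_*-s_*=\rho$. Extending the $\alpha_\theta$ to sections of $L$ by F3) and exponentiating, we get a map over $U_0$,
\begin{align*}
 & b:Z\times\Theta\to G, & s(b(z,\theta))&=z, & b(z,0)&=1_z,
\end{align*}
whose derivative along $\ell$ in the direction $\theta$ is $\alpha_\theta$.

Glue $(Z\times\Theta)|_{U_-}$ to $(Z\times\Theta)|_{U_+}$ by $(z,\theta)\mapsto(t(b(z,\theta)),\theta)$. The normal bundle $\widetilde N$ of the resulting fibration $\widetilde Z$ is an extension
\[ 0\to N\to\widetilde N\to\Theta\otimes\OO\to0 \]
with connecting map $\pm\rho:H^1(A)\to H^1(N)$. By Step 1, $H^1(\widetilde N)=0$, so the sections of $\widetilde Z$ form a manifold. In it, choose a submanifold $M$ through $x:=\ell$ with
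\[ T_xM\oplus\rho H^0(A)=H^0(\widetilde N). \]
Then $\dim M=\chi(N)-\chi(A)=\chi(\CC(Z))-\chi(\ker\rho)$, which is \eqref{eq:dim}. The coordinate $\theta$ is constant on each section. Since $\rho H^0(A)\subset H^0(N)=\ker\theta_*$, we have
\begin{align}\label{eq:slice}
 \begin{split}
 \big(T_xM\cap H^0(N)\big)\oplus\rho H^0(A)&=H^0(N),\\
 \theta_*(T_xM)&=\ker\big(\rho:H^1(A)\to H^1(N)\big).
 \end{split}
\end{align}
Evaluating sections gives maps $a_\pm:M\times U_\pm\to Z$ and $g:=b(a_-,\theta):M\times U_0\to G$, with $sg=a_-$ and $tg=a_+$.

\smallskip\noindent\emph{Step 3. The fibration $Q$.} Over $U_\pm$ define
\[ Q_\pm=\{(y,h)\in(M\times U_\pm)\times G \mid t(h)=a_\pm(y)\}, \]
and glue $Q_-$ to $Q_+$ by $(y,h)\mapsto(y,g(y)h)$. We obtain a fibration $Q$ over $\PP$, a submersion $p:Q\to M_\PP$ given by $p(y,h)=y$, and a map $q:Q\to Z$ given by $q(y,h)=s(h)$.

The form $g^*\omega_G$ is a family of closed two-forms on $M$, parametrized by $U_0$ and with values in $\OO(-1)$. Splitting its Laurent series, write $g^*\omega_G=B_+-B_-$, with $B_\pm$ closed and holomorphic over $U_\pm$. By \eqref{eq:mult}, the forms $h^*\omega_G-p^*B_\pm$ on $Q_\pm$ glue to a closed two-form $\omega$ on $Q$.

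\smallskip\noindent\emph{Step 4. The map $q$ is a submersion with acyclic kernel.} Over $U_\pm$, an element of $N_Q$ is a pair $(u,\alpha_\pm)\in T_xM\oplus A$, where $\alpha_\pm$ is the normal component of the variation of $h$. In these terms,
\begin{align*}
 \alpha_+&=\alpha_-+\alpha_{\theta_*u}, & q_*(u,\alpha_\pm)&=(a_\pm)_*u-\rho\,\alpha_\pm .
\end{align*}
So $N_Q$ is an extension of $T_xM\otimes\OO$ by $A$ with connecting map $\pm\theta_*$, and
\begin{align*}
 H^0(N_Q)&=\big(T_xM\cap H^0(N)\big)\oplus H^0(A), & H^1(N_Q)&=H^1(A)/\theta_*(T_xM).
\end{align*}
By Step 1 and \eqref{eq:slice}, $q_*:N_Q\to N$ is an isomorphism on $H^0$ and on $H^1$.

Let $I\subset N$ be its image sheaf. Then $H^0(I)=H^0(N)$. Also $H^1(I)\to H^1(N)$ is injective, because $H^1(N_Q)\to H^1(I)$ is onto. Hence $H^0(N/I)=0$. But $I\supset\im\rho$, so $N/I$ is a quotient of $\CC(Z)$ and is generated by global sections. Therefore $I=N$. So $q$ is a submersion, and $W=\ker q_*$ is acyclic along $\ell$.

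\smallskip\noindent\emph{Step 5. The pencil.} The bundle $V=\ker p_*$ is the pullback of $\ker t_*$. By \eqref{eq:VW} for $G$, each $v\in V$ satisfies $\iota_v\omega=q^*\xi$ for some $\xi$, and $v\mapsto q_*v-\xi$ is an isomorphism $V\to q^*L$. This gives D2) and D3). It also shows that the Dirac structure $\RR_\omega q^!(L)$ contains $V$. By Libermann's theorem, $\RR_\omega q^!(L)=p^!(L_M)$ for a Dirac curve $L_M$ on $M$.

Thus $Q$ is a dual pair between $(M_\PP,L_M)$ and $(Z,L)$. By \eqref{eq:VW} and Step 4, $\ell^*L_M\simeq\ell^*W$ is acyclic. So $L_M$ is a pencil by Lemma \ref{lem:acyclic}.
\end{proof}

\section{Dirac curves are reduced pencils}

\begin{overview}
We apply reconstruction to Dirac curves. The resulting pencils have no automorphisms fixing the curve, and this makes the construction global.
\end{overview}

Let $E\subset T_mM$ be a subspace with $E+\im\pi_\lambda=T_mM$ for all $\lambda$. Then each $\pi_\lambda$ is injective on $E^\circ$. So the spaces $\pi_\lambda(E^\circ)$ form a subbundle $E^\circ\otimes\OO(-1)$ of $T_mM\otimes\OO$. It has no nonzero section, and hence
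\begin{align}\label{eq:empty}
 \bigcap_{\lambda\in\PP}\pi_\lambda(E^\circ)=0 .
\end{align}

\begin{lemma}\label{lem:noaut}
Let $i:(X,x)\to(M,m)$ be transverse to a pencil. An automorphism $\phi$ of the pencil with $\phi\circ i=i$ is the identity near $m$.
\end{lemma}
\begin{proof}
Restricting $i$ to a submanifold complementary to $\ker i_*$, we may assume that $X\subset M$. Let $T=\phi_*$ at a point of $X$, and $E=TX$. From $T\pi_\lambda T^*=\pi_\lambda$ we get
\[ (T-1)\pi_\lambda=\pi_\lambda\big((T^{-1})^*-1\big), \]
and the right side takes values in $\pi_\lambda(E^\circ)$. Since $T-1$ kills $E$, transversality gives $\im(T-1)\subset\pi_\lambda(E^\circ)$ for all $\lambda$. So $T=1$ by \eqref{eq:empty}.

Choose coordinates in which $X=\{n_1=\dots=n_c=0\}$. If $\phi\neq\mathrm{id}$, write $\phi=\mathrm{id}+v+O(|n|^{k+1})$, with $v\neq0$ homogeneous of degree $k\geq2$ in $n$. The terms of degree $k-1$ in $\phi_*\pi_\lambda=\pi_\lambda$ read
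\[ \sum_a \pi_\lambda(\dd n_a)|_X\wedge\frac{\partial v}{\partial n_a}=0 . \]
The vectors $\pi_\lambda(\dd n_a)|_X$ are a basis of $\pi_\lambda(E^\circ)$. By Cartan's lemma, each $\partial v/\partial n_a$ takes values in $\pi_\lambda(E^\circ)$, for all $\lambda$. So $v=0$ by \eqref{eq:empty}, a contradiction.
\end{proof}

The {\bf common kernel} of a Dirac curve is $K=\bigcap_\lambda L_\lambda\cap TX$. A {\bf real-analytic} Dirac curve is a Dirac curve on a complexification of a real-analytic manifold which is invariant under simultaneous conjugation of the point and of $\lambda$. Transversality always refers to all complex $\lambda$.

\begin{theorem}[Embedding]\label{thm:embedding}
Let $L$ be a Dirac curve on $X$.
\begin{enumerate}[a)]
 \item For each $x\in X$ there are a germ of a pencil $(M,m)$ and a map $i:(X,x)\to(M,m)$, transverse to it, with $L=i^!\Gr(\pi)$. Any two such pairs $(M,i)$ are related by a unique isomorphism. Moreover, $\ker i_*=K_x$ and $\dim M=-\deg L|_{\{x\}\times\PP}$.
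 \item If $K=0$, then $X$ embeds in a bihamiltonian manifold $M$, transversely to the pencil, with $L=i^!\Gr(\pi)$. The germ of $M$ along $X$ is unique up to a unique isomorphism.
 \item Both statements hold in the real-analytic category.
\end{enumerate}
\end{theorem}
\begin{proof}
a) The germ of $L$ at $x$ is positive. Theorem \ref{thm:reconstruction} gives $M$ and its dimension, and Proposition \ref{pro:rigid} gives $i$. Clearly $\ker i_*\subset K_x$. If $u\in K_x$, then $i_*u\in\pi_\lambda((\im i_*)^\circ)$ for all $\lambda$, so $i_*u=0$ by \eqref{eq:empty}.

Let $(M',i')$ be a second solution. Compose the dual pair $Q_i$ of Lemma \ref{lem:morita} with the reverse of $Q_{i'}$. This is a dual pair between $M_\PP$ and $M'_\PP$. For $y\in X$, the units at $i(y)$ and $i'(y)$ give a section of it which projects to these two points. Hence the isomorphism $\phi:M'\to M$ of Proposition \ref{pro:rigid} satisfies $\phi\circ i'=i$. It is unique by Lemma \ref{lem:noaut}.

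b) By a), $X$ is covered by open sets $X_j$ with transverse embeddings $X_j\subset M_j$ inducing $L$. The unique isomorphisms at the points of $X_j\cap X_k$ patch to an isomorphism between the germs of $M_j$ and $M_k$ along that set, and these satisfy the cocycle condition. After shrinking, the $M_j$ glue to a Hausdorff manifold containing $X$, as in the construction of complexifications \cite{WB}. Uniqueness is local.

c) Apply a) or b) to the complexification. The conjugate manifold $\overline M$ gives a second solution, so conjugation extends uniquely to an antiholomorphic map of $M$ preserving the pencil. By uniqueness it is an involution, and isomorphisms of solutions commute with it. Its fixed locus is the required real-analytic manifold.
\end{proof}

\begin{example}[Rational families]
A family of Dirac structures which is rational in $\lambda$ defines a meromorphic section of a Grassmann bundle over $X\times\PP$. Its indeterminacy locus has codimension at least two. So the family is a Dirac curve outside a proper analytic subset of $X$.

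For instance, let $\varpi_\lambda=\varpi_0+\lambda\varpi_1+\dots+\lambda^d\varpi_d$, $d\geq1$, be Poisson for all $\lambda\in\C$, with $\varpi_d$ nondegenerate. This is a Dirac curve on all of $X$, isomorphic as a bundle to $T^*X(-d)$. Hence $\varpi_\lambda$ is the Dirac bracket of a canonical pencil on a manifold of dimension $d\cdot\dim X$.
\end{example}

\begin{example}[A reduction which does not concur]
In \cite{AAFM}, concurrence is lost by restricting the pencil
\begin{align*}
 & \pi_\lambda=v_\lambda\wedge\partial_4, & v_\lambda=\lambda_0\partial_1+\lambda_1(\partial_2+x_1\partial_3),
\end{align*}
to $X=\{x_4=0\}$. The induced curve is the graph of the line field spanned by $v_\lambda$. Along each line $\{x\}\times\PP$ it is $\OO(-1)^2\oplus\OO(-2)$, of degree $-4$. Theorem \ref{thm:embedding} restores the fourth variable and the original pencil.
\end{example}

\begin{example}[Reduction by kernels]\label{ex:kernels}
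Recall that Dirac structures $L$ and $R$ concur if
\[ L\circledast R=\{u+v+\xi \mid u+\xi\in L,\ v+\xi\in R\} \]
is Dirac. Suppose that $L\cap TX$, $R\cap TX$ and their sum have constant rank. By \cite{AAFM}, $L$ and $R$ push forward to commuting Poisson structures $\nu_L,\nu_R$ under the local quotient $r$ by that sum. Scaling the vector part of $R$ by $\lambda\neq0$ turns $L\circledast R$ into $r^!\Gr(\nu_L+\lambda\nu_R)$. For this curve, the map $i$ of Theorem \ref{thm:embedding} is $r$.
\end{example}

\section{Localization at the spectrum}

\begin{overview}
For tame germs we unpack the Morita class into a web and finitely many families of transverse Poisson structures.
\end{overview}

A Poisson fibration $Z$ is {\bf regular} at $\lambda$ if its bivector has constant rank on a neighborhood of $\ell(\lambda)$ in $Z$. Over the regular values, the spaces of symplectic leaves form a fibration $Y$, with $N_Y=\CC(Z)$. By \eqref{eq:leaves}, a dual pair preserves coranks and regular values, and identifies the leaf spaces.

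A Poisson fibration over $\PP$ is {\bf tame} if it has a regular value. The other values then form a finite set, the {\bf spectrum}. A germ of a pencil is tame exactly when some $\pi_\lambda(x)$ has the maximal rank attained by the pencil near $x$.

\begin{definition}
A {\bf spectral datum} consists of:
\begin{enumerate}[i)]
 \item a finite set $\Sigma\subset\PP$ and a fibration $Y$ over $\PP\smallsetminus\Sigma$, called the {\bf web};
 \item for each $\mu\in\Sigma$, a Poisson fibration $S_\mu$ over a small disc around $\mu$, regular exactly for $\lambda\neq\mu$, whose bivector vanishes at $\ell(\mu)$;
 \item an identification of the leaf space of $S_\mu$ with $Y$ over the punctured disc.
\end{enumerate}
An isomorphism of spectral data is an isomorphism of webs which near each $\mu$ is induced by a Poisson isomorphism of the $S_\mu$. The sheaves $\CC(S_\mu)/\text{torsion}$ extend $N_Y$ to a vector bundle $\bigoplus_j\OO(k_j)$ on $\PP$. The datum is {\bf positive} if all $k_j\geq0$.
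\end{definition}

A tame fibration $Z$ has a spectral datum. Its web is the leaf space, and $S_\mu$ comes from Weinstein's splitting $Z\simeq S_\mu\times\C^{2m}$ near $\mu$, with $\C^{2m}$ symplectic \cite{Weinstein}. Here $\lambda$ is a parameter, and the Darboux coordinates are chosen to vanish on $\ell$.

\begin{lemma}\label{lem:disc}
Let $Q$ be a dual pair between Poisson fibrations $Z$ and $Z'$ of equal dimension. Near any $\mu$ there is a Poisson isomorphism $Z\to Z'$ which induces the same map on regular leaf spaces as $Q$.
\end{lemma}
\begin{proof}
At $\ell(\mu)$, the spaces $V$ and $W$ have half the dimension of the symplectic space $TQ$. Each has a Lagrangian complement. The Lagrangian Grassmannian is irreducible, so they have a common one. Using Darboux coordinates vanishing on $\ell$, extend it to a fibrewise Lagrangian submanifold $\Lambda\supset\ell$ near $\mu$. Then $p|_\Lambda$ and $q|_\Lambda$ are isomorphisms, and D1) restricted to $\Lambda$ says that $q|_\Lambda\circ(p|_\Lambda)^{-1}$ is Poisson.
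\end{proof}

\begin{lemma}\label{lem:regular}
Let $U\neq\PP$ be connected, and let $Z$ and $Z'$ be regular Poisson fibrations over $U$ with the same leaf space $Y$. Then $Z\simeq Y\times\C^{2m}$ and $Z'\simeq Y\times\C^{2m'}$ over $Y$. Up to isomorphism, there is exactly one dual pair between them which induces the identity of $Y$.
\end{lemma}
\begin{proof}
Trivialize $\OO(1)$ over $U$. If the bivector of $Z$ is nonzero, F3) gives a function vanishing on $\ell$ whose Hamiltonian field is nowhere zero, and a hypersurface through $\ell$ transverse to that field. The flow time from the hypersurface is a conjugate function, and the two split off a factor $\C^2$. Induction gives the first claim.

The product $T^*Y\times\C^{2m}\times\C^{2m'}$, with the opposite form on the last factor, is a dual pair. In any other one, the Darboux coordinates pulled back from $Z$ and $Z'$ split off the last two factors. What remains is a symplectic fibration with a Lagrangian submersion onto $Y$.

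By F3), this submersion has a section through $\ell$. The pullback of $\omega$ by the section has a radial primitive, which vanishes on $\ell$. Translating the section along the fibres by this primitive, with the appropriate sign, makes it Lagrangian. The Hamiltonian flows of coordinates on $Y$ then identify the remaining factor with $T^*Y$.
\end{proof}

\begin{theorem}[Localization]\label{thm:localization}
Taking spectral data is a bijection from isomorphism classes of tame germs of pencils to isomorphism classes of positive spectral data.
\end{theorem}
\begin{proof}
A tame fibration is positive exactly when its datum is. By Theorem \ref{thm:reconstruction}, it suffices to show that spectral data classify tame Poisson fibrations up to Morita equivalence. Choose disjoint small discs $U_\mu$ around the points of $\Sigma$. If $\Sigma$ is empty, add a point $\mu$ to it and let $S_\mu$ be $Y|_{U_\mu}$ with the zero bivector.

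\smallskip\noindent\emph{Step 1. Invariance.} The inclusion $S_\mu\to Z$ is transverse. By Lemma \ref{lem:morita}, a dual pair between $Z$ and $Z'$ gives one between $S_\mu$ and $S'_\mu$, inducing the same map of webs. These two have the same dimension, namely the corank at $\ell(\mu)$. So the data are isomorphic by Lemma \ref{lem:disc}. In particular, the datum does not depend on the splittings.

\smallskip\noindent\emph{Step 2. Injectivity.} Suppose $Z$ and $Z'$ have isomorphic data. Lemma \ref{lem:morita} gives a dual pair between them over each $U_\mu$, and Lemma \ref{lem:regular} gives one over $\PP\smallsetminus\Sigma$. All induce the given map of webs. By Lemma \ref{lem:regular} they are isomorphic over each $U_\mu\smallsetminus\{\mu\}$. There are no triple overlaps, so they glue to a dual pair over $\PP$.

\smallskip\noindent\emph{Step 3. Surjectivity.} Given a datum, multiply the $S_\mu$ by symplectic vector spaces so that all have the same dimension $\dim Y+2m$. By Lemma \ref{lem:regular}, they can be glued over the punctured discs to $Y\times\C^{2m}$, compatibly with iii). The result is a Poisson fibration with the given datum.
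\end{proof}

\section{Singular points of pencils}

\begin{overview}
We draw three consequences of localization. From now on $\lambda$ is an affine coordinate, and $\pi_\lambda=\pi_0+\lambda\pi_1$.
\end{overview}

\subsection{Nondegenerate pencils}

A {\bf smoothing of order $n\geq1$} is a germ at $(0,0)\in\C^{2d}\times\C$ of a family $\varpi_\lambda$ of Poisson structures, such that $\varpi_0(0)=0$ and the Pfaffian of $\varpi_\lambda(0)$ vanishes to order exactly $n$. The dependence on $\lambda$ is arbitrary. Two smoothings are equivalent if they differ by a $\lambda$-dependent change of coordinates fixing the origin.

\begin{corollary}\label{cor:nondegenerate}
Consider germs of pencils in dimension $2n$ with $\pi_1$ nondegenerate and $\pi_0\pi_1^{-1}$ nilpotent at the base point. Their isomorphism classes correspond bijectively to equivalence classes of smoothings of order $n$. Every germ with $\pi_1$ nondegenerate is a product of such germs, up to a translation of $\lambda$ in each factor.
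\end{corollary}
\begin{proof}
The web has dimension zero. So a spectral datum is a list of smoothings, one for each eigenvalue, and positivity is vacuous. The dimension is given by \eqref{eq:dim}. A product of germs with disjoint spectra realizes the union of their lists.
\end{proof}

\begin{example}
If $\pi_0(x)$ has corank two, the smoothing is $f(q,p,\lambda)\,\partial_q\wedge\partial_p$, where $f$ is any function such that $f(0,0,\lambda)$ has order $n$. Suppose that $f(\cdot,\cdot,0)$ has nonzero differential at the origin. Then we can choose $q$ so that $f$ is a unit times $q+\lambda^n$, and absorb the unit into $p$. So there is exactly one such germ for each $n$. It is the holomorphic form of the singular point described in \cite{BKM}. All other $f$ give singular points outside the scope of that description.
\end{example}

\subsection{Deformations of Poisson germs}

\begin{corollary}\label{cor:universal}
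Let $\varpi_\lambda$ be a germ at $(0,0)\in\C^k\times\C$ of any holomorphic family of Poisson structures. There are a pencil on a manifold $M$, an integer $m$, and a holomorphic family of local Poisson isomorphisms
\begin{align*}
 & (\C^k,\varpi_\lambda)\times\C^{2m}\simeq(M,\pi_0+\lambda\pi_1), & \lambda\ \text{near}\ 0,
\end{align*}
defined near the origin. If $\varpi$ is generically nondegenerate, $\pi_1$ can be taken nondegenerate.
\end{corollary}
\begin{proof}
Take as section a generic line through the origin of $\C^k\times\C$, so that the family is regular for small $\lambda\neq0$. By Lemma \ref{lem:regular} and F3), it has Darboux coordinates $(z,q,p)$ over the punctured disc, where $z$ denotes the Casimirs. Glue it to the constant Poisson fibration over $\PP\smallsetminus\{0\}$ with coordinates $(\lambda^{-e}z,q,p)$.

Increasing $e$ by one twists $\CC/\text{torsion}$ by $\OO(1)$. So the result is positive for large $e$, and is Morita equivalent to a pencil by Theorem \ref{thm:reconstruction}. Equalize the dimensions, multiplying $\C^k$ by a symplectic vector space, or $M$ by one with the pencil $(1+\lambda)\pi_{\mathrm{can}}$. Then apply Lemma \ref{lem:disc}. The corank of $\pi_1(x)$ is the generic corank of $\varpi$.
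\end{proof}

In particular, a Poisson germ commutes with a symplectic one, after adding a symplectic factor, if and only if it has a generically symplectic one-parameter deformation.

\subsection{Linearization}

Suppose that $\pi_0(x)=0$ and that the isotropy Lie algebra $\g=T^*_xM$ is semisimple. Let $\pi_\g$ be the linear Poisson structure on $\g^*$. Since $\pi_1(x)$ is a two-cocycle on $\g$, it equals $\pi_\g(a)$ for a unique $a\in\g^*$. We assume that $a$ is regular, and call $(\g,a)$ the {\bf linear type} of the germ. The model of this type is the argument shift pencil $\pi_\g(\xi+\lambda a)$ at $\xi=0$.

Let $C_1,\dots,C_r$ be homogeneous generators of the invariant polynomials on $\g^*$, of degrees $d_1,\dots,d_r$. Their differentials are independent at regular points \cite{Kostant}.

\begin{lemma}\label{lem:levi}
Near $(x,0)$ there is a holomorphic family of local Poisson isomorphisms $\psi_\lambda:(M,\pi_\lambda)\to\g^*$ with $\psi_0(x)=0$ and $\dd\psi_0(x)=\mathrm{id}$. It satisfies $\psi_\lambda(x)=\lambda a(\lambda)$ with $a(0)=a$. The Casimirs $F_j(\cdot,\lambda):=C_j\circ\psi_\lambda$ do not depend on its choice.
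\end{lemma}
\begin{proof}
Regard $\pi_\lambda$ as one Poisson structure on $M\times\C$. It vanishes at $(x,0)$, with isotropy algebra $\g\oplus\C$. By the analytic Levi decomposition \cite{Zung}, the Levi factor $\g$ lifts to a Lie algebra of germs of functions. These are the components of $\psi$. The formula for $\psi_\lambda(x)$ follows from $\pi_\lambda(x)=\lambda\pi_\g(a)$.

Two choices differ by a family of local automorphisms of $\pi_\g$. These fix the origin, which is the only zero of $\pi_\g$. Their linear parts are inner, by continuity from $\lambda=0$. An automorphism tangent to the identity is formally a product of Hamiltonian flows, since $H^1(\g,S^k\g)=0$ for all $k$. So the $C_j$ are preserved.
\end{proof}

\begin{theorem}[Linearization]\label{thm:conn}
Let $\g$ be semisimple and $a\in\g^*$ regular.
\begin{enumerate}[a)]
 \item A germ of linear type $(\g,a)$ is isomorphic to the argument shift pencil if and only if each $F_j-\lambda^{d_j}C_j(a)$ is a polynomial in $\lambda$ of degree less than $d_j$.
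 \item For any germs $c_1(\lambda),\dots,c_r(\lambda)$ with $c_j(0)=C_j(a)$, there is a germ of linear type $(\g,a)$ with $F_j(x,\lambda)=\lambda^{d_j}c_j(\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
a) For the model we may take $\psi_\lambda(\xi)=\xi+\lambda a$. An isomorphism with the model can be made tangent to the identity, since its linear part is an automorphism of the model. So the condition is necessary.

Conversely, suppose it holds. Then
\[ z_j:=\lambda^{1-d_j}\big(F_j-\lambda^{d_j}C_j(a)\big) \]
is a polynomial in $1/\lambda$. By analytic continuation it is a Casimir of $\pi_\lambda$ for all $\lambda\in\PP\smallsetminus\{0\}$. At $x$ we have
\begin{align*}
 z_j&=\lambda\big(C_j(a(\lambda))-C_j(a)\big), & \dd z_j&=\dd C_j(a(\lambda))\circ\dd\psi_\lambda .
\end{align*}
Both are holomorphic at $\lambda=0$, hence constant. So $C_j(a(\lambda))=C_j(a)$ and $\dd z_j(x)=\dd C_j(a)$. For $\lambda\neq0$ the corank of $\pi_\lambda(x)$ is $r$. Thus the spectrum is $\{0\}$, and the $z_j$ are coordinates on the web.

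Near $a$, the level set of the $C_j$ is the coadjoint orbit of $a$. After composing $\psi_\lambda$ with a holomorphic family of inner automorphisms, we may therefore assume $a(\lambda)=a$. Now $S_0$ is $\g^*$ with the section $\lambda a$, and it is attached to the web by the functions $\lambda^{1-d_j}(C_j-\lambda^{d_j}C_j(a))$. The model has the same datum, so Theorem \ref{thm:localization} applies.

b) Choose $a(\lambda)$ with $a(0)=a$ and $C_j(a(\lambda))=c_j(\lambda)$. Let $S_0$ be $\g^*$ with the section $\lambda a(\lambda)$. Attach it to the trivial web over $\PP\smallsetminus\{0\}$ by $z_j=\lambda^{1-d_j}(C_j-\lambda^{d_j}c_j)$. Along the section, the $\dd z_j=\dd C_j(a(\lambda))$ stay independent at $\lambda=0$. So all $k_j=0$, and the datum is positive.

The bivector along the section is $\lambda\pi_\g(a(\lambda))$, so the torsion has length $\dim\g-r$. By \eqref{eq:dim}, the corresponding pencil has dimension $\dim\g$. Near $\lambda=0$ it is therefore isomorphic to $S_0$, and so it has the required linear type and Casimirs.
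\end{proof}

Thus each member of such a pencil near $\lambda=0$ is linearizable, as Conn's theorem \cite{Conn} predicts, while the pencil itself has functional moduli.

\section{Further comments}

\subsection{Concurring two-forms}

A remark in \cite{AAFM} suggests that concurring closed two-forms are scarce. If they are allowed to be degenerate, they carry all the invariants found above.

\begin{proposition}
Every pencil $(B,\nu_L,\nu_R)$ is locally the reduction by kernels of two concurring closed two-forms of constant rank.
\end{proposition}
\begin{proof}
Let $G_L$ and $G_R$ be the local symplectic groupoids of $\nu_L$ and $\nu_R$, and let $r:G_L\times_BG_R\to B$ be the fibre product of their target maps. Let $L$ and $R$ be the graphs of the pullbacks of the two symplectic forms. Their kernels add up to $\ker r_*$. So a covector occurs in both graphs exactly when it has the form $r^*\xi$, and the vectors paired with it project to $\nu_L(\xi)$ and $\nu_R(\xi)$. Hence $L\circledast R=r^!\Gr(\nu_L+\nu_R)$, which is Dirac, and the reduction of Example \ref{ex:kernels} returns $(\nu_L,\nu_R)$.
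\end{proof}

\subsection{Comparison with the literature}

\begin{enumerate}[I)]
 \item The idea of assembling the leaf spaces of a pencil into a fibration over $\PP$, and recovering the geometry from its sections, is due to Gelfand and Zakharevich \cite{GZ91,GZ93}. For empty spectrum, Theorem \ref{thm:localization} is the correspondence between Kronecker pencils and webs conjectured in \cite{Zakharevich} and proved by Turiel, see \cite{TurielWebs}. Zakharevich \cite{ZakharevichWave} used the twistor transform to recover a Veronese web from its trace on a transversal. This is the closest precedent we know for Theorem \ref{thm:embedding}.

 \item The theorems of \cite{Turiel94,TurielProduct} concern generic points. The $C^\infty$ counterexample to the product theorem in \cite{TurielProduct} indicates that analyticity is more than a convenience in this subject.

 \item Singular points of nondegenerate pencils were described under nondegeneracy hypotheses in \cite{GZ93} and \cite{Bielawski}, through Hilbert schemes of surfaces, and in \cite{BKM}, through a normal form. Corollary \ref{cor:nondegenerate} needs no such hypothesis; its last sentence is the known splitting by eigenvalues. Bolsinov and Izosimov \cite{BI} use the linear parts of the transverse structures at the spectrum to study the singularities of the Lagrangian fibration. Theorem \ref{thm:localization} uses the full transverse families and recovers the pencil itself.

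 \item For a single Poisson or Dirac structure, a neighborhood of a transversal is described in \cite{FMnormal,BLM}. There the normal bundle is extra data, and the isomorphism with the model is not unique. For a pencil, the induced curve determines both.

 \item Dual pairs and Morita equivalence come from \cite{Weinstein,Xu}, and their Dirac version, including composition and reduction, from \cite{FM}. Twisted symplectic fibrations over $\PP$ are the basis of the twistor construction in \cite{HKLR}, and Mayrand \cite{Mayrand} combines that construction with local symplectic groupoids. Our $M$ may be viewed as the space of sections of the stack $[Z/G]\to\PP$. Poisson structures on mapping stacks, and compatible ones on moduli of complexes, are constructed in \cite{Spaide,HP}; we do not use those results.
\end{enumerate}

\end{document}
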